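\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rg}{Rg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Niiro--Sawashima theorem by counting]{A pigeonhole proof of the
Niiro--Sawashima theorem for eventually positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

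\begin{abstract}
Arora and Gl\"uck proved that if the spectral radius of a uniformly eventually
positive operator is a first order pole of finite multiplicity $d$, then every
peripheral spectral value is a first order pole of multiplicity at most $d$.
Their argument passes through two nested ultrapowers and a quotient lattice.

We give a short proof that stays in the given space. It rests on the fact that
among $N$ points of the unit disc, two are at distance $O(N^{-1/2})$. This one
estimate yields both the compactness of approximate eigenvectors and the bound
on the multiplicity. A second scalar inequality gives a direct proof of the
accompanying convergence theorems for semigroups that are norm continuous at
infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Eventual positivity and the peripheral spectrum}

For a positive operator on a Banach lattice, good behaviour of the resolvent at
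the spectral radius spreads to the whole spectral circle: if the spectral radius
is a pole with finite-dimensional spectral space, then all peripheral spectral
values are poles. This goes back to Niiro and Sawashima \cite{NS} and to Lotz and
Schaefer \cite{LS}; see \cite[Theorem~V.5.5]{Schaefer}. Motivated by the theory of
eventually positive semigroups \cite{DGK}, Arora and Gl\"uck
\cite[Theorem~4.1]{AG} extended the case of a first order pole to operators whose
powers are positive only from some exponent on. They used this extension to
characterize operator norm convergence of semigroups.

One cannot simply apply the classical theorem to a positive power $T^n$. If
$r(T)=1$, its hypothesis for $T^n$ already requires the desired conclusion for
$T$ at the $n$-th roots of unity.

\subsection*{Earlier proofs and related work}

The classical proof combines ultrapowers with the structure theory of irreducible
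operators. The proof in \cite{AG} avoids irreducibility. It lifts the operator to
an ultrapower, lifts its Abel means to a second one, factors out an ideal, and
applies a dimension lemma from \cite[Lemma~C-III-3.11]{Nagel}. It then returns to
the original space by a criterion for poles that was developed by Groh
\cite{Groh}, Caselles \cite{Caselles} and Gl\"uck \cite{G20}.

Later, Gl\"uck, Hermle and Kreidler \cite{GHK} proved a Niiro--Sawashima theorem
for representations of commutative semigroups, assumed to be bounded and positive.
Arora \cite[Theorem~4.7]{Arora} used ultrapowers and biduals to show that the
peripheral spectrum is cyclic for bounded, uniformly eventually positive
$C_0$-semigroups with spectral bound $0$. For positive operators, Dobrick
\cite{Dobrick} recently established cyclicity with no growth condition. None of
these results is used below.

\subsection*{Contributions of this article}

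\begin{enumerate}[(i)]
\item Section~\ref{sec:ns} proves \cite[Theorem~4.1]{AG} in full, including the
pole order and the dimension bound. The ultrapowers, the quotient lattice, the
dimension lemma and the criterion for poles are all replaced by one counting
inequality, \eqref{eq:packing}. Only textbook facts are quoted.

\item Section~\ref{sec:conv}, which is independent of Section~\ref{sec:ns}, proves
the convergence results \cite[Theorems~3.1, 5.1 and~5.2]{AG} by a common argument.
For norm convergence, neither boundedness nor finite rank has to be assumed.
\end{enumerate}

Several ingredients are borrowed. Comparing the Abel means of $T$ with those of a
rotation of $T$ is also the starting point in \cite{AG}. Inequality
\eqref{eq:packing} can be seen as a quantitative form of the dimension lemma just
mentioned, and we apply it to shifts of a separated sequence, a device known from
\cite[Lemma~C-III-3.10]{Nagel}. The last step in Section~\ref{sec:ns} follows
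Lin's proof of the uniform ergodic theorem \cite{Lin}. In Section~\ref{sec:conv}
we use the classical idea of raising the phase of an eigenvector to a power; see
\cite{Rota} and \cite[Section~V.4]{Schaefer}.

\subsection*{Terminology and two standard facts}

Throughout, $E$ is a complex Banach lattice. An operator $T\in\calL(E)$ is
\emph{uniformly eventually positive} if $T^n\ge0$ for all $n$ from some $n_0$ on.
For a $C_0$-semigroup the same term means that $e^{tA}\ge0$ for all $t$ from some
$t_0$ on. We write $\Res(\cdot,T)$ for the resolvent and $r(T)$ for the spectral
radius. The following two facts will be used.

\begin{enumerate}[(A)]
\item \emph{Kakutani's theorem.} Every principal ideal of $E$ is isomorphic, as a
complex vector lattice, to a space $C(K)$ with $K$ compact
\cite[Sections~II.7 and~II.11]{Schaefer}. Lattice inequalities between finitely
many vectors can therefore be checked pointwise.

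\item \emph{Yudin's theorem.} Every Archimedean real vector lattice of finite
dimension $d$ is isomorphic to $\bbR^d$ with the coordinatewise order
\cite[Section~II.3]{Schaefer}.
\end{enumerate}

\section{The Niiro--Sawashima theorem}
\label{sec:ns}

This section is devoted to the main theorem, which is \cite[Theorem~4.1]{AG}.

\begin{theorem}[Arora--Gl\"uck]
\label{thm:ns}
Let $T\in\calL(E)$ be uniformly eventually positive. Suppose that $r(T)$ is a
first order pole of $\Res(\cdot,T)$ whose spectral space has dimension
$d<\infty$. Then each $\lambda\in\sigma(T)$ with $\modulus{\lambda}=r(T)$ is a
first order pole of $\Res(\cdot,T)$ whose spectral space has dimension at most $d$.
\end{theorem}

The idea is that approximate eigenvectors for $\lambda$ are measured by $d$
seminorms, and that in each seminorm they are packed no more densely than points
in the plane. We first record the planar estimate.

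\begin{lemma}
\label{lem:pigeonhole}
For $N\ge2$ and $x_1,\dots,x_N\in E$ one has
\[
  \bigwedge_{j<k}\modulus{x_j-x_k}
  \le \frac{9}{\sqrt N}\cdot\frac1N\sum_{j=1}^N\modulus{x_j}.
\]
\end{lemma}

\begin{proof}
By (A) we may assume that the $x_j$ are complex numbers. Let $\delta$ be their
minimal distance and $a$ the mean of their moduli. The two numbers of smallest
modulus show that $\delta\le2a$. At least $N/2$ of the numbers have modulus at
most $2a$. The open discs of radius $\delta/2$ around these are disjoint and lie
in the disc of radius $3a$ around $0$. Comparing areas gives
$N\delta^2/8\le9a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
There is nothing to prove if $r(T)=0$, so we rescale to have $r(T)=1$. Let $P$ be
the spectral projection of $T$ at $1$, and let $T^n\ge0$ for $n\ge n_0$. Put
$S:=\overline\lambda T$ and $V:=\ker(I-S)$. We call a bounded sequence $(x_n)$
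\emph{almost fixed} if $x_n-Sx_n\to0$. Subsequences and differences of such
sequences are again almost fixed.

\smallskip
\emph{Step 1: Abel means.}
For $0<r<1$ consider the norm convergent series
\[
  A_r:=(1-r)\sum_{k\ge0}r^kT^{n_0+k},\qquad
  B_r:=(1-r)\sum_{k\ge0}r^kS^{n_0+k}.
\]
Then $A_r\ge0$ and $\modulus{B_rx}\le A_r\modulus{x}$ for all $x\in E$. As $1$ is
a first order pole, $A_r\to T^{n_0}P=P$ in norm as $r\uparrow1$. Hence $P\ge0$,
and $\norm{B_r}$ stays bounded as $r\uparrow1$. Moreover,
\begin{equation}
\label{eq:abel}
  I-B_r=(I-S)D_r,\qquad (I-S)B_r=(1-r)(S^{n_0}-SB_r),
\end{equation}
where $D_r:=(1-r)\sum_{k\ge0}r^k\sum_{0\le j<n_0+k}S^j$.

Define $\eta(x):=\norm{(\modulus{x}-P\modulus{x})^+}$. Since
$\modulus{x}\le A_r\modulus{x}+\modulus{x-B_rx}$, we have
\[
  \eta(x)\le\norm{A_r-P}\,\norm{x}+\norm{D_r}\,\norm{x-Sx}
\]
for every $r$. It follows that
\begin{equation}
\label{eq:eta}
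  \eta(x_n)\to0\ \text{ for every almost fixed }(x_n),
  \qquad \eta=0\ \text{ on }V.
\end{equation}

\smallskip
\emph{Step 2: The counting inequality.}
In the order induced by $E$, the real part of $\Rg P$ is an Archimedean vector
lattice, the supremum of $f$ and $g$ being $P(f\vee g)$. By (B), its positive cone
is generated by a basis $e_1,\dots,e_d$ of unit vectors. Thus
$Px=\sum_i\varphi_i(x)e_i$ for positive functionals $\varphi_i$ with
$\varphi_i(e_i)=1$ and $\varphi_i\circ P=\varphi_i$. The seminorms
$p_i(x):=\varphi_i(\modulus{x})$ satisfy
\begin{equation}
\label{eq:norm}
  \norm{x}\le\norm{P\modulus{x}}+\eta(x)\le p_1(x)+\dots+p_d(x)+\eta(x).
\end{equation}
Fix an index $i$ and omit it from the notation. We claim that, for all $N\ge2$
and $x_1,\dots,x_N\in E$,
\begin{equation}
\label{eq:packing}
  \min_{j<k}p(x_j-x_k)
  \le\frac{9}{\sqrt N}\max_jp(x_j)+\norm{\varphi}\sum_{j<k}\eta(x_j-x_k).
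\end{equation}
Indeed, put $h(x):=(P\modulus{x}-\modulus{x})^+$. The functional $\varphi$
vanishes on $P\modulus{x}-\modulus{x}$, so it takes the same value on the positive
and the negative part of this vector. Hence
$\varphi(h(x))\le\norm{\varphi}\eta(x)$. Also
$p(x)e\le P\modulus{x}\le\modulus{x}+h(x)$, and therefore
\[
  \Big(\min_{j<k}p(x_j-x_k)\Big)\,e
  \le\bigwedge_{j<k}\modulus{x_j-x_k}+\sum_{j<k}h(x_j-x_k).
\]
Using Lemma~\ref{lem:pigeonhole} and applying $\varphi$, we obtain
\eqref{eq:packing}.

\smallskip
\emph{Step 3: Two consequences of \eqref{eq:packing}.}

(a) \emph{Every almost fixed sequence $(x_n)$ has a convergent subsequence.}
If there were no $p$-Cauchy subsequence, we could pass to a subsequence with
$p(x_n-x_m)\ge\delta>0$ for all $n\ne m$. Apply \eqref{eq:packing} to
$x_{n+1},\dots,x_{n+N}$ and let $n\to\infty$. By \eqref{eq:eta} this gives
$\delta\le9N^{-1/2}\sup_np(x_n)$, which is false for large $N$. After $d$
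extractions we thus have a subsequence that is Cauchy for each $p_i$. It is norm
Cauchy by \eqref{eq:norm}, because \eqref{eq:eta} shows that
$\eta(x_n-x_m)\to0$ as $n,m\to\infty$.

(b) \emph{We have $\dim V\le d$.}
Suppose that $u,v\in V$ are linearly independent modulo $\ker p$. Then
$p(au+bv)\ge c\max\{\modulus{a},\modulus{b}\}$ for some $c>0$ and all
$a,b\in\bbC$. For $m\ge2$, apply \eqref{eq:packing} to the $N=m^4$ vectors $au+bv$
for which the real and imaginary parts of $a$ and $b$ lie in $\{1,\dots,m\}$. As
$\eta=0$ on $V$, this gives $c\le18(p(u)+p(v))/m$, which is false for large $m$.
So each of the $d$ subspaces $V\cap\ker p_i$ has codimension at most $1$ in $V$.
Their intersection is $\{0\}$ by \eqref{eq:norm}, and (b) follows.

\smallskip
\emph{Step 4: The pole.}
Let $W$ be a closed complement of $V$. The operator $I-S$ is bounded below on $W$,
since otherwise (a) would produce a unit vector in $V\cap W$. Hence
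$Y:=\Rg(I-S)$ is closed, and there is a constant $C$ such that each $y\in Y$ has
the form $(I-S)w$ with $\norm{w}\le C\norm{y}$. The space $Y$ is invariant under
$S$, $B_r$ and $D_r$, and the second identity in \eqref{eq:abel} yields
\[
  \norm{B_r|_Y}\le C\norm{B_r(I-S)}\to0\qquad\text{as }r\uparrow1.
\]
So, for $r$ close to $1$, the operator $I-B_r=(I-S)D_r$ is invertible on $Y$. The
two factors commute, so $I-S$ is invertible on $Y$, too. Thus for each $x\in E$
there is exactly one $y\in Y$ with $(I-S)y=(I-S)x$; in other words,
$E=V\oplus Y$. As $T=\lambda I$ on $V$ and $\lambda\notin\sigma(T|_Y)$, the
spectral value $\lambda$ is a first order pole with spectral space $V$. Together
with (b), this proves the theorem.
\end{proof}

\begin{remark}
The relation between $S$ and $T$ entered the proof only through the inequality
$\modulus{S^nx}\le T^n\modulus{x}$ for $n\ge n_0$ and $x\in E$. If $T$ is as in
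the theorem and $r(T)=1$, the conclusion therefore holds for the unimodular
spectral values of every $S\in\calL(E)$ that satisfies this inequality. For
$0\le S\le T$, compare Caselles \cite{Caselles}.
\end{remark}

\section{Convergence of eventually positive semigroups}
\label{sec:conv}

We turn to the semigroup results of \cite{AG}. Write $s(A)$ for the spectral bound
and $\omega(A)$ for the growth bound of a $C_0$-semigroup $(e^{tA})_{t\ge0}$. The
semigroup is \emph{norm continuous at infinity} if $\omega(A)>-\infty$ and if,
after rescaling to $\omega(A)=0$,
\[
  \lim_{t\to\infty}\limsup_{s\to0}\norm{e^{(t+s)A}-e^{tA}}=0.
\]

\begin{theorem}
\label{thm:conv}
Let $(e^{tA})_{t\ge0}$ be a uniformly eventually positive $C_0$-semigroup on $E$.
\begin{enumerate}[\upshape(i)]
\item Let $s(A)>-\infty$. Then $e^{t(A-s(A)I)}$ converges in operator norm as
$t\to\infty$ if and only if the semigroup is norm continuous at infinity and
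$s(A)$ is a first order pole of $\Res(\cdot,A)$. The limit is the spectral
projection at $s(A)$.
\item If the semigroup is bounded and norm continuous at infinity, then it
converges strongly as $t\to\infty$ if and only if it is mean ergodic.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem~3.1]{AG}. Part (i) contains \cite[Theorem~5.2]{AG},
where the spectral projection has finite rank. It also contains
\cite[Theorem~5.1]{AG}, since boundedness of the rescaled semigroup forces a pole
at $s(A)$ to be of first order. For positive semigroups, (i) is due to Thieme
\cite[Theorem~3.4]{Thieme}.

As in \cite{AG}, the task is to exclude non-real peripheral spectral values. We do
this with a second pointwise inequality. For $k\in\bbN$ and
$z=\rho e^{i\theta}\in\bbC$, where $\rho\ge0$, put $z^{[k]}:=\rho e^{ik\theta}$.
This map is positively homogeneous and $k$-Lipschitz. For $x\in E$, define
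$x^{[k]}$ pointwise in a principal ideal that contains $x$. By the positively
homogeneous functional calculus \cite[Section~1.d]{LT}, the choice of the ideal
does not matter. Note that $\modulus{x^{[k]}}=\modulus{x}$.

\begin{lemma}
\label{lem:phase}
For each $k\in\bbN$ there is $c_k>0$ such that
\[
  \modulus{Ux^{[k]}-\lambda^kx^{[k]}}
  \le c_k\,(U-I)\modulus{x}+(c_k+k)\modulus{Ux-\lambda x}
\]
for all positive $U\in\calL(E)$, all $x\in E$ and all $\lambda\in\bbC$ with
$\modulus{\lambda}=1$.
\end{lemma}

\begin{proof}
By Taylor's theorem there is $c_k>0$ with
$\modulus{e^{ik\theta}-\cos\theta-ik\sin\theta}\le c_k(1-\cos\theta)$ for all
$\theta\in[-\pi,\pi]$. For $w\in\bbC$ with $\modulus{w}=1$, put
$L_wx:=w^k(\re(\overline wx)+ik\im(\overline wx))$. Checking pointwise, we get
\[
  \modulus{x^{[k]}-L_wx}\le c_k\big(\modulus{x}-\re(\overline wx)\big).
\]
The operator $U$ is positive and hence commutes with $\re$ and $\im$, so
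\[
  \modulus{Ux^{[k]}-L_wUx}\le c_k\big(U\modulus{x}-\re(\overline wUx)\big)
\]
for all such $w$. Read this in a space $C(K)$ as in (A), and at each point of $K$
choose $w$ such that $Ux=w\modulus{Ux}$ at that point. The result is
\[
  \modulus{Ux^{[k]}-(Ux)^{[k]}}\le c_k\big(U\modulus{x}-\modulus{Ux}\big).
\]
It remains to use
$\modulus{(Ux)^{[k]}-\lambda^kx^{[k]}}\le k\modulus{Ux-\lambda x}$ and
$\modulus{x}-\modulus{Ux}\le\modulus{Ux-\lambda x}$.
\end{proof}

\begin{lemma}
\label{lem:dominant}
Let $(e^{tA})_{t\ge0}$ be uniformly eventually positive and norm continuous at
infinity. If $\omega(A)=0$ and
$M:=\limsup_{\mu\downarrow0}\norm{\mu\Res(\mu,A)}<\infty$, then
$\sigma(A)\cap i\bbR\subseteq\{0\}$.
\end{lemma}

\begin{proof}
Let $e^{\tau A}\ge0$ for $\tau\ge t_0$. For $\mu>0$, the strong integral
$H_\mu:=\mu\int_{t_0}^\infty e^{-\mu\tau}e^{\tau A}\dx\tau$ is a positive operator,
and $\norm{H_\mu-\mu\Res(\mu,A)}\to0$ as $\mu\downarrow0$. For fixed $t\ge0$ it
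follows that
\begin{equation}
\label{eq:invariance}
  H_\mu(e^{tA}-I)
  =(e^{\mu t}-1)H_\mu-\mu e^{\mu t}\int_{t_0}^{t_0+t}e^{-\mu\tau}e^{\tau A}\dx\tau
  \to0
\end{equation}
in operator norm as $\mu\downarrow0$.

Assume that $i\beta\in\sigma(A)$ for a real $\beta\ne0$. Being a boundary point of
the spectrum, $i\beta$ is an approximate eigenvalue. So there are unit vectors
$x_n$ such that
\[
  g_n(\tau):=\modulus{e^{\tau A}x_n-e^{i\beta\tau}x_n}\to0
  \qquad\text{for each }\tau\ge0.
\]
For $\tau\ge t_0$ we have $\modulus{x_n}\le e^{\tau A}\modulus{x_n}+g_n(\tau)$.
Integrating against $\mu e^{-\mu\tau}$ and using dominated convergence, we find
$\liminf_n\norm{H_\mu\modulus{x_n}}\ge e^{-\mu t_0}$.

Fix $t\ge t_0$ and $k\in\bbN$, and put $s:=\pi/(k\modulus{\beta})$ and
$\Delta:=e^{(t+s)A}-e^{tA}$. As $e^{ik\beta(t+s)}=-e^{ik\beta t}$, two
applications of Lemma~\ref{lem:phase} give
\[
  2\modulus{x_n}\le\modulus{\Delta x_n^{[k]}}
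  +\sum_{\tau\in\{t,t+s\}}\Big(c_k(e^{\tau A}-I)\modulus{x_n}+(c_k+k)g_n(\tau)\Big).
\]
Apply $H_\mu$, take norms, and let $n\to\infty$ to obtain
\[
  2e^{-\mu t_0}\le\norm{H_\mu}\,\norm{\Delta}
  +c_k\sum_{\tau\in\{t,t+s\}}\norm{H_\mu(e^{\tau A}-I)}.
\]
Letting $\mu\downarrow0$, we conclude from \eqref{eq:invariance} that
$2\le M\norm{e^{(t+s)A}-e^{tA}}$. Since $t\ge t_0$ is arbitrary and $s\to0$ as
$k\to\infty$, this contradicts norm continuity at infinity.
\end{proof}

To finish, we need two results on $C_0$-semigroups in general Banach spaces, both
of which are also used in \cite{AG}.
\begin{enumerate}[(A),start=3]
\item If a semigroup is norm continuous at infinity and has growth bound $0$, then
its generator has a spectral value on $i\bbR$
\cite[Theorem~1.2 and Corollary~1.4]{MM}.
\item \emph{The ABLV theorem.} A bounded semigroup with generator $B$ tends
strongly to $0$ if $\sigma(B)\cap i\bbR$ is countable and $i\beta-B$ has dense
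range for each $\beta\in\bbR$ \cite[Theorem~V.2.21]{EN}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
(i) Assume the two conditions and rescale to have $\omega(A)=0$. Then $s(A)=0$ by
(C), and $\sigma(A)\cap i\bbR=\{0\}$ by Lemma~\ref{lem:dominant}. Let $P$ be the
spectral projection at $0$. The semigroup is the identity on $\Rg P$, and on
$\ker P$ its generator has no spectrum on $i\bbR$. If the restriction to $\ker P$
had growth bound $0$, it would be norm continuous at infinity, in conflict with
(C). So this growth bound is negative, and $e^{tA}\to P$ in norm.

Conversely, let $s(A)=0$ and $e^{tA}\to P$ in norm. Then $P$ is a projection with
$e^{tA}P=Pe^{tA}=P$, and the semigroup is exponentially stable on $\ker P$. As
$s(A)=0$, we have $P\ne0$. Hence $\omega(A)=0$, and $0$ is a first order pole with
spectral projection $P$. Norm continuity at infinity follows from the Cauchy
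criterion.

(ii) Strong convergence implies mean ergodicity. For the converse we may assume
that $\omega(A)=0$, and then $\sigma(A)\cap i\bbR\subseteq\{0\}$ by
Lemma~\ref{lem:dominant}. Mean ergodicity gives
$E=\ker A\oplus\overline{\Rg A}$. The semigroup is the identity on the first
summand. On the second, its generator has dense range and no spectrum in
$i\bbR\setminus\{0\}$, so (D) applies.
\end{proof}

\end{document}
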